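\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, url}

\theoremstyle{plain}
\newtheorem*{tmnl}{Main Theorem}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\bbG}{\mathbf{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\begin{document}

\title{The Cohen--Macaulay property need not descend from jet schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\ge 1$ we construct a scheme that is not Cohen--Macaulay although
its $m$th jet scheme is. In positive characteristic the scheme can be taken to
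be a normal variety, and the Gorenstein property also fails to descend. Both
properties do descend from an irreducible jet scheme of a variety. This decides
the Cohen--Macaulay case, and in positive characteristic the Gorenstein case,
of Ishii's problem of which properties a scheme inherits from its jet schemes.
\end{abstract}
\maketitle

We show that a scheme need not inherit the Cohen--Macaulay property from one of
its jet schemes. The $m$th jet scheme $J_m(X)$ parameterizes morphisms
$\Spec k[t]/(t^{m+1})\to X$, so $J_0(X)=X$ and $J_1(X)=\Spec\Sym\Omega_X$.
Musta\c{t}\u{a} and Ein--Musta\c{t}\u{a} showed that the jet schemes of a
complex local complete intersection detect whether its singularities are
canonical or terminal \cite{Mu,EM}. Ishii then took up the general problem
\cite{Is2}: which properties of a single jet scheme $J_m(X)$ pass to $X$? She
obtained a series of positive answers, among them the following.
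\begin{description}
\item[(1)] If $J_m(X)$ is smooth, then so is $X$ \cite{Is1}.
\item[(2)] The properties of being $\mathbf{Q}$-factorial,
$\mathbf{Q}$-Gorenstein, canonical and terminal each pass from $J_m(X)$ to $X$
\cite{Is2}.
\end{description}
These results leave out the Cohen--Macaulay and Gorenstein properties. To our
knowledge, neither case had been decided for any $m\geq 1$. Both turn out to
behave differently from (1) and (2).

\begin{tmnl}
Let $k$ be an algebraically closed field and let $m\ge 1$.
\begin{enumerate}
\item[(a)] There is an irreducible, generically smooth $k$-scheme $X$ such that
$J_m(X)$ is Cohen--Macaulay and $X$ is not.
\item[(b)] If $\operatorname{char}k>0$, then $X$ can be taken to be a normal
variety of dimension $3m$ that has a closed point of depth $2$.
\item[(c)] If $\operatorname{char}k>0$, there is an irreducible Cohen--Macaulay
$k$-scheme $X$ such that $J_m(X)$ is Gorenstein and $X$ is not.
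\item[(d)] If $X$ is a variety and $J_m(X)$ is irreducible and Cohen--Macaulay
(respectively Gorenstein), then $X,J_1(X),\dots,J_{m-1}(X)$ are
Cohen--Macaulay (respectively Gorenstein).
\end{enumerate}
\end{tmnl}

The four parts are Theorems~\ref{Thm: Embedded}, \ref{Thm: Normal},
\ref{Thm: Gorenstein} and~\ref{Thm: Descent}. The last of these is stronger
than (d): it only asks that no component of $J_m(X)$ lie over the locus where
$X$ fails to be a local complete intersection. The schemes in (a) and (c) are
not reduced. Outside the scope of Theorem~\ref{Thm: Descent}, we do not decide
whether the Cohen--Macaulay property descends for reduced $X$ in characteristic
$0$, or whether the Gorenstein property descends for reduced $X$ or in
characteristic $0$.

The examples in (a) and (b) work as follows. Let $X\subset\bbA^N$ have
codimension $c$, where $N=(m+1)c$, and suppose that its equations vanish to
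high order at the origin. The jets based at the origin then form an extra
component of $J_m(X)$, of exactly the same dimension as the main component. The
nilpotent structure on this component can absorb the missing depth of $X$. For
(a) we see this by direct computation. For (b) we build $X$ from a
Hilbert--Burch matrix whose target is not a free module but a Frobenius
pullback of a syzygy module. Such a pullback is constant along $m$-jets, so
$J_m(X)$ is a specialization of one fixed scheme that is Cohen--Macaulay away
from the fiber over the origin. Lemma~\ref{Lemma: Deep} shows that a
specialization that has the right dimension and vanishes to high enough order
is Cohen--Macaulay everywhere.

Three lines of earlier work are related to ours. First, for affine $X$ the ring
$\calO(X)$ is the degree $0$ part of the graded ring $\calO(J_m(X))$. For other
graded rings it is well known that the degree $0$ part need not inherit the
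Cohen--Macaulay property: Kawasaki proved that a large class of rings admit
Cohen--Macaulay Rees algebras \cite{Ka}. There one is free to choose an ideal,
whereas $J_m(X)$ is determined by $X$.

Second, Simis--Ulrich--Vasconcelos studied $\Sym\Omega_X$ and compared it with
the normal cone to the diagonal of $X\times X$ \cite{SUV1,SUV2}. The proof of
(d) uses the analogous degeneration for all $m$, in which points of a line
collide. This degeneration is familiar from the factorization structure on jet
schemes \cite{BD}.

Third, jet schemes of determinantal varieties have been studied by
Ko\v{s}ir--Sethuraman \cite{KS}, Chen--Zuo \cite{CZ} and Xu--Zuo \cite{XZ},
among others. We need one statement of this kind, Lemma~\ref{Lemma: HB}. We
claim no novelty for it, but we include a proof.

\subsubsection*{Conventions}
Schemes are of finite type over the algebraically closed field $k$, and a
\emph{variety} is an integral scheme. The integer $m\ge 1$ is fixed. Given $N$,
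we put
\[
A=k[x_1,\dots,x_N],\quad B=k[x_{ij}: 1\le i\le N,\ 1\le j\le m],\quad
P=A\otimes_k B,
\]
and we write $\fm=(x_1,\dots,x_N)$, $U=\bbA^N-\{0\}$ and
$x_i(t)=x_i+\sum_j x_{ij}t^j$. If $X\subset\bbA^N$ is defined by polynomials
$f$, then $J_m(X)\subset\Spec P$ is defined by the coefficients of
$t^0,\dots,t^m$ in the $f(x(t))$. If $f\in\fm^{a+m}$, then these coefficients
lie in $\fm^aP$. The functor $J_m$ preserves fiber products and smooth
morphisms.

By the \emph{acyclicity lemma} we mean the following consequence of
\cite[Section~1.4]{BH}. Over a regular ring, a complex $F_c\to\dots\to F_0$ of
finite free modules whose homology is supported in codimension at least $c$ has
no homology in positive degrees.

\section{The Cohen--Macaulay Examples}

We begin with the example that exists in every characteristic.

\begin{tm}\label{Thm: Embedded}
Let $N=m+1$, and let $f\in\fm^{2m+1}$ be an irreducible polynomial whose zero
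scheme is smooth away from the origin. Let $X=\Spec A/f\fm$. Then $J_m(X)$ is
Cohen--Macaulay and $X$ is not.
\end{tm}

For $m=1$ one can take $f=x_1^3-x_2^4$. For $m\ge2$ one can take the equation
of a smooth hypersurface of degree $2m+1$ in $\bbP^m$.

\begin{proof}
The scheme $X$ has dimension $m$ and an embedded point at the origin, so it is
not Cohen--Macaulay.

Let $f_j$ be the coefficient of $t^j$ in $f(x(t))$. Let
$\mathfrak b=(f_0,\dots,f_m)$, and let $\mathfrak a\subset\mathfrak b$ be the
ideal of $J_m(X)$. The part of $\Spec P/\mathfrak b$ over $U$ is the jet scheme
of a smooth $m$-fold, so it has dimension $(m+1)m=Nm$. The fiber over the
origin has dimension at most $\dim B=Nm$. As $\dim P=Nm+(m+1)$, the ring
$P/\mathfrak b$ is a complete intersection of dimension $Nm$.

Define a $P$-linear surjection $\psi\colon P[t]/(t^{m+1})\to\mathfrak b$ by
sending $g$ to the coefficient of $t^m$ in $g\cdot f(x(t))$. Thus
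$\psi(t^{m-j})=f_j$, and $\psi$ maps the ideal $(x_1(t),\dots,x_N(t))$ onto
$\mathfrak a$. Hence $\psi$ induces a surjection onto $\mathfrak b/\mathfrak a$
from
\[
M:=P[t]/(t^{m+1},x_1(t),\dots,x_N(t))\cong B[t]/(t^{m+1}).
\]
The kernel of $\psi$ is generated by Koszul relations, so it lies in
$\mathfrak b\cdot P[t]/(t^{m+1})$. But $\fm M\subset tM$ and
$\mathfrak b\subset\fm^{m+1}P$, so $\mathfrak bM=0$. Therefore
$M\cong\mathfrak b/\mathfrak a$, and there is an exact sequence
\[
0\to M\to P/\mathfrak a\to P/\mathfrak b\to 0 .
\]
The module $M$ is finite and free over $B$. So both outer terms are
Cohen--Macaulay of dimension $Nm$ at every closed point of their supports, and
the same follows for $P/\mathfrak a$.
\end{proof}

\begin{rmk}
A smaller example of the same kind is $X=\Spec k[x,y]/(x^2y,xy^2)$. The ideal
of $J_1(X)$ has codimension $2$ and is generated by $x^2y$, $xy^2$,
$2xyx'+x^2y'$ and $y^2x'+2xyy'$. Up to sign these are the maximal minors of
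\[
\begin{pmatrix}
y&-x&0&0\\ -y'&-2x'&y&0\\ -2y'&-x'&0&x
\end{pmatrix},
\]
so $J_1(X)$ is Cohen--Macaulay by the Hilbert--Burch theorem.
\end{rmk}

The normal example rests on two lemmas. The first makes no reference to jets.

\begin{lm}\label{Lemma: Deep}
Let $Z$ be a finite set of variables, and grade $A[Z]$ by placing $A$ in degree
$0$ and $Z$ in degree $1$. Let $Q$ be a finitely generated graded $A[Z]$-module
that has projective dimension at most $N$ at every prime not containing $\fm$.
Then there is an integer $a\geq 1$ with the following property. If
$\sigma\colon A[Z]\to P$ is an $A$-algebra homomorphism with
$\sigma(Z)\subset\fm^aP$, and if $S=Q\otimes_{A[Z]}P$ has dimension at most
$\dim B$, then $S$ is Cohen--Macaulay.
\end{lm}

\begin{proof}
We will represent $\RG_\fm(S)$ by a complex of free $B$-modules in nonnegative
degrees.

Choose a finite graded free resolution $F$ of $Q$. (One exists because graded
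projective $A[Z]$-modules of finite rank are extended from $A$, hence free.)
Fix homogeneous bases, and call the degree of a basis element its
\emph{weight}. The differential of $F$ is a sum $d_0+d_+$, where $d_0$ has
entries in $A$ and preserves weights, while $d_+$ has entries in $(Z)$ and
strictly lowers weights. The complex $\overline F=F/(Z)F$ has differential
$d_0$. Put
\[
C=\overline F\otimes_A H^N_\fm(A)[-N],\qquad H^j=H^j(C).
\]
Since $H^N_\fm(A)$ is the injective hull of $A/\fm$, the module $H^j$ is the
Matlis dual of $\operatorname{Ext}^{N-j}_A(\overline F,A)$. At each point of
$U$, the hypothesis on $Q$ makes $\overline F$ homotopy equivalent to a free
complex of length at most $N$. So for $j<0$ this Ext module has finite length,
and $H^{<0}=\bigoplus_{j<0}H^j$ is finite dimensional over $k$.

Split $C$ as a complex of vector spaces, one weight at a time. This gives
weight-preserving $k$-linear chain maps $\iota\colon H^\bullet\to C$ and
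$\rho\colon C\to H^\bullet$, and a weight-preserving homotopy $h$, with
$\rho\iota=1$ and $\iota\rho-1=d_0h+hd_0$. Every element of $C$ is killed by a
power of $\fm$, so we can choose $a$ with
\begin{equation}\label{Eqn: Kill}
\fm^a\cdot\iota(H^{<0})=0 .
\end{equation}

Now let $\sigma$ be as in the statement, and put $F_\sigma=F\otimes_{A[Z]}P$.
The homology of $F_\sigma$ is supported on the support of $S$, which has
codimension at least $N$. At a prime not containing $\fm$, the complex
$F_\sigma$ is homotopy equivalent to a free complex of length at most $N$. By
the acyclicity lemma it resolves $S$ at such a prime, and $S$ is
Cohen--Macaulay there. In particular $H_i(F_\sigma)$ is killed by a power of
$\fm$ for $i>0$. Applying $\RG_\fm$ to the triangle
$\tau^{<0}F_\sigma\to F_\sigma\to S$ therefore gives
\[
\RG_\fm(S)\cong\tau^{\ge0}\RG_\fm(F_\sigma).
\]

The complex $\RG_\fm(F_\sigma)=F_\sigma\otimes_AH^N_\fm(A)[-N]$ is
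$C\otimes_kB$ with the differential $d_0+\delta$, where $\delta=\sigma(d_+)$.
The operator $\delta h$ lowers weights, so it is nilpotent. By the homological
perturbation lemma \cite{Cr}, $\RG_\fm(F_\sigma)$ is quasi-isomorphic, as a
complex of $B$-modules, to
\[
(H^\bullet\otimes_kB,\ d'),\qquad d'=\rho\,(1-\delta h)^{-1}\delta\,\iota .
\]
The entries of $\delta$ lie in $\fm^aP$, so \eqref{Eqn: Kill} shows that $d'$
vanishes on $H^{<0}\otimes_kB$. Hence $\RG_\fm(S)$ is quasi-isomorphic to
$(H^{\ge0}\otimes_kB,d')$, a bounded complex of free $B$-modules in nonnegative
degrees.

A maximal ideal of $P$ that contains $\fm$ has the form $(\fm,\mathfrak n)$
with $\mathfrak n\subset B$ maximal. The functor $H^i_{\mathfrak n}$ vanishes
on free $B$-modules for $i<\dim B$. So
$\RG_{(\fm,\mathfrak n)}(S)=\RG_{\mathfrak n}\RG_\fm(S)$ has no cohomology in
degrees below $\dim B$. Thus the depth of $S$ at $(\fm,\mathfrak n)$ is at
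least $\dim B\geq\dim S$.
\end{proof}

For the rest of this section $k$ has characteristic $p>0$. The second lemma
concerns the generic Hilbert--Burch matrix. Its proof first makes one minor
monic in $t$, so that the minors define a finite curvilinear scheme as in
\cite{KLU}, and then uses Kempf's method of pushing forward a Koszul complex
\cite{Ke}.

\begin{lm}\label{Lemma: HB}
Let $D\subset\Mat_{r,r+1}$ be the scheme defined by the maximal minors. Then
$J_m(D)$ is Cohen--Macaulay of codimension $2(m+1)$ in $J_m(\Mat_{r,r+1})$.
\end{lm}

\begin{proof}
Put $d=m+1$. A matrix over $k[t]/(t^d)$ lies in $J_m(D)$ exactly when its
columns lie in a submodule of $(k[t]/(t^d))^r$ of colength $d$. These
submodules form a family of dimension $d(r-1)$, and each imposes $d(r+1)$
linear conditions on the matrix. So the codimension of $J_m(D)$ is at least
$2d$.

\emph{Reduction to a square matrix and a vector.} Let $R$ be the coordinate
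ring of $J_m(\Mat_{r,r+1})$. Write the universal matrix with entries in $R[t]$
of degree less than $d$, and add $t^d$ times the identity to its first $r$
columns. This does not change the minors modulo $t^d$. The cokernel of the
first $r$ columns is now a free $R$-module of rank $n=rd$. Let $\Theta$ be the
matrix by which $t$ acts on it, and let $v\in R^n$ be the image of the last
column. The cokernel of the whole matrix is also presented by
$(t-\Theta\mid v)$. By the invariance of Fitting ideals, the ideal of maximal
minors is generated by $\chi(t)=\det(t-\Theta)=\sum c_it^i$ and the entries of
\[
\operatorname{adj}(t-\Theta)\,v=\sum_jt^j\sum_{i>j}c_i\Theta^{i-j-1}v .
\]
Taking the coefficients of $t^0,\dots,t^{d-1}$, we find that the ideal of
$J_m(D)$ is
\begin{equation}\label{Eqn: Ideal}
(c_0,\dots,c_{d-1},\ g(\Theta)v),\qquad g(t)=\sum_{i\ge d}c_it^{i-d}.
\end{equation}
It suffices to prove that \eqref{Eqn: Ideal} defines a Cohen--Macaulay scheme
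of codimension $2d$ when the entries of $\Theta$ and $v$ are indeterminates.
Indeed, a free resolution of length $2d$ over $k[\Theta,v]$ then remains a
resolution over $R$, by the acyclicity lemma and the first paragraph.

\emph{Some Cohen--Macaulay modules.} Let
\[
G=\Spec k[\Theta,\theta_1,\dots,\theta_n]\big/
\bigl(\chi(t)=\textstyle\prod_i(t-\theta_i)\bigr).
\]
This scheme is finite and flat over $\Mat_{n,n}$, hence Cohen--Macaulay. Let
$\widetilde G$ be the variety of pairs consisting of a matrix $\Theta$ and a
complete $\Theta$-stable flag $W_\bullet$. It is a vector bundle over the flag
variety $\mathrm{Fl}$. It is also the zero scheme of a regular section of
$T_{\mathrm{Fl}}$ on $\Mat_{n,n}\times\mathrm{Fl}$, so its canonical bundle is
trivial. Taking $\theta_i$ to be the eigenvalue on $W_i/W_{i-1}$ defines a
proper morphism $\pi\colon\widetilde G\to G$. Stable flags in a cyclic module
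correspond to factorizations of $\chi$, so $\pi$ is an isomorphism over the
open set $G^\circ$ where $\Theta$ has a cyclic vector. The complement of
$G^\circ$ has codimension at least $2$. Thus $G$ is normal and
$\pi_*\calO_{\widetilde G}=\calO_G$.

Kumar--Lauritzen--Thomsen proved that the pullback to $T^*\mathrm{Fl}$ of the
line bundle of a weight $\lambda$ has no higher cohomology if
$\langle\lambda,\alpha^\vee\rangle\ge-1$ for all positive roots $\alpha$
(\cite[Theorem~2]{KLT}, \cite[Section~5.2]{BK}; every prime is good in type
$A$). This applies to $L$ and to $L^{-1}$ whenever $L$ is a tensor product of
distinct bundles $W_i/W_{i-1}$. The sheaf of functions of $\widetilde G$ over
$\mathrm{Fl}$ has a filtration, finite in each degree, whose associated graded
is $\calO_{T^*\mathrm{Fl}}\otimes k[\theta_1,\dots,\theta_n]$. So $L^{\pm1}$ has
no higher direct images under $\pi$. Grothendieck duality gives
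$\mathrm{R}\Hom(\pi_*L^{\pm1},\omega_G)=\pi_*L^{\mp1}$, so $\pi_*L^{\pm1}$ is
maximal Cohen--Macaulay. Both conclusions extend to any bundle filtered by such
line bundles.

\emph{The resolution.} Put $e=n-d$, $\mathcal Q=\calO^n/W_e$ and
$\widetilde g(t)=\prod_{i\le e}(t-\theta_i)$. On $\widetilde G\times\bbA^n$ the
vector $v$ gives a section of $\mathcal Q$. Its zero scheme $\Sigma$ is a
vector bundle over $\mathrm{Fl}$, of total dimension $n^2+n-d$. The Koszul
complex, with terms $\bigwedge^i\mathcal Q^*$, pushes forward to a resolution
of $\pi_*\calO_\Sigma$ of length $d$ by maximal Cohen--Macaulay modules on
$G\times\bbA^n$. Hence
\[
\pi_*\calO_\Sigma=\calO_G[v]/(\xi(v):\xi\in\pi_*\mathcal Q^*)
\]
is Cohen--Macaulay of dimension $n^2+n-d$.

We claim that $\pi_*\mathcal Q^*$ is generated by the rows of
$\widetilde g(\Theta)$. Let $\pi'$ be the composite of $\pi$ with a permutation
of the $\theta_i$, chosen so that the eigenvalues on $W_d$ are
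$\theta_{e+1},\dots,\theta_n$. The map $\calO_G^n\to\pi'_*W_d^*$ is surjective,
because $\mathrm R^1\pi'_*(\calO^n/W_d)^*=0$. Over $G^\circ$, the matrix
$\widetilde g(\Theta)$ has kernel $\pi_*W_e$ and image $\pi'_*W_d$, so its
transpose identifies $\pi'_*W_d^*$ with $\pi_*\mathcal Q^*$ there. Both modules
are reflexive, so the identification extends over $G$. This proves the claim,
and $\pi_*\calO_\Sigma=\calO_G[v]/(\widetilde g(\Theta)v)$.

The equations $\theta_{e+1}=\dots=\theta_n=0$ cut out a subbundle of $\Sigma$
of codimension $d$. Therefore
$\calO_G[v]/(\widetilde g(\Theta)v,\theta_{e+1},\dots,\theta_n)$ is
Cohen--Macaulay of dimension $n^2+n-2d$. This ring is obtained from the
quotient of $k[\Theta,v]$ by \eqref{Eqn: Ideal} by adjoining a universal
factorization of $g$ into linear factors. That extension is finite and free, so
the quotient by \eqref{Eqn: Ideal} is Cohen--Macaulay of the same dimension.
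\end{proof}

We can now construct the normal example. Put $N=3(m+1)$, and let $q>m$ be a
power of $p$. Producing a normal ring of prescribed depth from a syzygy module
is an idea of Evans--Griffith \cite{EG}.

\begin{df}\label{Def: X}
Let $E$ be the image of $\bigwedge^4A^N\to\bigwedge^3A^N$ in the Koszul complex
of $x_1^q,\dots,x_N^q$, with its standard generators $e_1,\dots,e_\mu$. It has
depth $4$ at the origin and is locally free on $U$, of rank $r+1$ say. The
module $E$ is defined over the factorial ring $A_0=k[x_1^q,\dots,x_N^q]$, so we
can fix a map $\det\colon\bigwedge^{r+1}E\to A$ that is defined over $A_0$ and
is an isomorphism on $U$. The columns of a matrix $z\in\Mat_{\mu,r}(A)$ give
elements $z_1,\dots,z_r\in E$. Put
\[
\Delta_i(z)=\det(z_1\wedge\dots\wedge z_r\wedge e_i).
\]
For $f\in A$, define $X(z,f)\subset\bbA^N$ by the equations
$\Delta_1(z)=\dots=\Delta_\mu(z)=f=0$.
\end{df}

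Each $\Delta_i$ is a form of degree $r$ in the entries of $z$, with
coefficients in $A_0$.

\begin{tm}\label{Thm: Normal}
There are $z$ and $f$ such that $X=X(z,f)$ is normal of pure dimension $3m$,
has depth $2$ at the origin, and has Cohen--Macaulay jet scheme $J_m(X)$.
\end{tm}

Part (b) of the Main Theorem follows by taking the connected component of $X$
through the origin.

\begin{proof}
We first fix the order of vanishing of $z$ and $f$. Let
$\zeta(t)=\sum_{j=0}^m\zeta_jt^j$, where the $\zeta_j$ are $\mu\times r$
matrices of variables, and let $\eta_0,\dots,\eta_m$ be further variables. Let
$Z$ be the set of all these variables. Define $Q$ to be the quotient of $A[Z]$
by the $\eta_j$ and by the coefficients of $t^0,\dots,t^m$ in the
$\Delta_i(\zeta(t))$. This is a graded quotient. Over an affine open subset of
$U$ on which $E$ and the kernel of $A^\mu\to E$ are free, a linear change of
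the variables turns the $\Delta_i$ into generators of the ideal of maximal
minors of a generic $(r+1)\times r$ matrix. By Lemma~\ref{Lemma: HB}, $Q$ has
projective dimension $2(m+1)+(m+1)=N$ over such an open set. Let $a$ be the
integer that Lemma~\ref{Lemma: Deep} attaches to $Q$.

Next we choose $z$ and $f$. Take $f$ and the entries of $z$ to be general
linear combinations of the monomials of degrees $a+m$ and $a+m+1$. The pair
$(z,f)$ gives a section $(\varphi,f)$ of the bundle
$\Hom(\calO^r,E)\oplus\calO$ on $U$, and such sections realize every $1$-jet of
a section at every point of $U$. Stratify the bundle by the rank of the first
component and the vanishing of the second. At a given point, the $1$-jets that
meet a stratum of codimension $c$ without being transverse to it have
codimension $c+\max(0,N-c+1)>N$. So the general section is transverse to every
stratum.

Let $U'\subset U$ be an open set on which $E$ is trivialized, and put
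$\Gamma=\mathrm{GL}_{r+1}\times\mathrm{GL}_r\times\bbG_m$. Transversality means
that the morphism
\[
\Psi\colon U'\times\Gamma\to\Mat_{r+1,r}\times\bbA^1,\qquad
(x,\alpha,\beta,\lambda)\mapsto(\alpha\varphi(x)\beta,\ \lambda f(x))
\]
is smooth. Identifying $D$ with its transpose, we have
$(X\cap U')\times\Gamma=\Psi^{-1}(D\times\{0\})$. The variety $D$ is normal and
Cohen--Macaulay of codimension $2$ \cite{BV}. So $X\cap U$ is normal of pure
codimension $3$. In the same way, the scheme $Y$ defined by the $\Delta_i(z)$
alone is Cohen--Macaulay of pure codimension $2$ on $U$. Since $J_m(\Psi)$ is
smooth, Lemma~\ref{Lemma: HB} shows that $J_m(X\cap U)$ has codimension
$3(m+1)=N$ in $J_m(U)$. The fiber of $J_m(X)$ over the origin lies in
$\Spec B$. We conclude that
\[
\dim J_m(X)\le Nm=\dim B .
\]

Because $q>m$, we have $x_i(t)^q\equiv x_i^q$ modulo $t^{m+1}$. So substituting
$x(t)$ for $x$ does not change the coefficients of the forms $\Delta_i$. Define
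$\sigma\colon A[Z]\to P$ by sending $\zeta_j$ and $\eta_j$ to the coefficients
of $t^j$ in $z(x(t))$ and $f(x(t))$. Then
\[
\calO(J_m(X))=Q\otimes_{A[Z]}P,\qquad \sigma(Z)\subset\fm^aP .
\]
By Lemma~\ref{Lemma: Deep}, $J_m(X)$ is Cohen--Macaulay.

It remains to study $X$ at the origin. By the Hilbert--Burch theorem, the
complex
\[
0\to A^r\xrightarrow{\ \varphi\ }E\to I_Y\to0,\qquad e_i\mapsto\Delta_i(z),
\]
is exact on $U$. In particular $\varphi$ is injective. At the origin $E$ has
depth $4$ and $A^r$ has depth $N\ge6$, so the cokernel of $\varphi$ has depth
$4$. It therefore has no $\fm$-torsion, and the complex is exact everywhere. It
follows that $A/I_Y$ has depth $3$ at the origin. The associated points of $Y$
are thus the generic points of $Y\cap U$, and $f$ vanishes at none of them.
Hence $X$ has depth $2$ at the origin. Its dimension there is $N-3=3m\ge3$. So
$X$ is not Cohen--Macaulay, and it is normal by Serre's criterion.
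\end{proof}

\begin{rmk}
For $m=1$ the variety $X$ is a threefold in $\bbA^6$ with an isolated
singularity, because the singular locus of $D\times\{0\}$ has codimension $7$
in $\Mat_{r+1,r}\times\bbA^1$.
\end{rmk}

\section{The Gorenstein Example}

Here $k$ again has characteristic $p>0$, and $q>m$ is a power of $p$. We use
Frobenius to turn a jet scheme into a fiber power.

\begin{df}
Put $b=m+3$. For $1\le r\le m+1$, let $V_r$ be the scheme of pairs
$(y,v)\in\Mat_{2,b}\times\Mat_{b,r}$ defined by the $2\times2$ minors of $y$
and the entries of $yv$. Let $V_r'$ be the scheme defined by the same
equations with every entry of $y$ replaced by its $q$th power.
\end{df}

\begin{lm}\label{Lemma: Complexes}
The scheme $V_r$ is irreducible and Cohen--Macaulay. It is Gorenstein if and
only if $r=m+1$.
\end{lm}

\begin{proof}
Let $T=k[u_1,u_2,w_1,\dots,w_b,v]$, graded by $\deg u_h=-1$, $\deg w_i=1$ and
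$\deg v_{ij}=0$. Setting $y_{hi}=u_hw_i$ identifies $T_0$ with the quotient of
$k[y,v]$ by the $2\times2$ minors of $y$. This is a normal Cohen--Macaulay
domain, and for $j\geq 0$ the module $T_{-j}$ is isomorphic to the $j$th power
of the ideal $(y_{11},y_{21})$. By \cite[Section~9]{BV}, $T_{-j}$ is a maximal
Cohen--Macaulay module of rank $1$ for $0\le j\le b-1$, and $T_{2-b}$ is the
canonical module of $T_0$.

The elements $g_j=\sum_iw_iv_{ij}$ for $1\le j\le r$ have degree $1$. They cut
out a locus of codimension $r$, so their Koszul complex resolves
$\overline T=T/(g_1,\dots,g_r)$. We have $\overline T_0=\calO(V_r)$, and the
degree $0$ part of the Koszul complex is a resolution
\[
0\to T_{-r}\to\dots\to T_{-1}^{\oplus r}\to T_0\to\calO(V_r)\to0
\]
by maximal Cohen--Macaulay modules. The part of $V_r$ where $y\ne0$ is a vector
bundle over the variety of rank $1$ matrices, and it has codimension $r$ in
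$\Spec T_0$. The part where $y=0$ has codimension $b+1>r$. So $V_r$ is
Cohen--Macaulay of pure codimension $r$, and it is irreducible.

We compute the canonical module of $V_r$ by applying $\Hom(-,T_{2-b})$ to the
resolution. Since $\Hom(T_{-j},T_{2-b})=T_{j+2-b}$ for $0\le j\le r$, the dual
complex is the degree $r+2-b$ part of the Koszul complex. Hence
\[
\omega_{V_r}\cong\overline T_{r+2-b}=\overline T_{r-m-1}.
\]
For $r=m+1$ this is $\calO(V_r)$. For $r\le m$ it is minimally generated at the
origin by the monomials of degree $m+1-r$ in $u_1,u_2$, so it is not cyclic.
\end{proof}

\begin{tm}\label{Thm: Gorenstein}
The scheme $X=V_1'$ is irreducible and Cohen--Macaulay but not Gorenstein. Its
jet scheme $J_m(X)$ is irreducible and Gorenstein.
\end{tm}

\begin{proof}
Raising the entries of $y$ to the $q$th power defines a finite flat
homeomorphism $V_r'\to V_r$ whose fibers are complete intersections. So
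Lemma~\ref{Lemma: Complexes} holds for $V_r'$ as well
\cite[Theorem~2.1.7, Corollary~3.3.15]{BH}. The case $r=1$ is the statement
about $X$.

Write $y^{[q]}$ for the matrix of $q$th powers of the entries of $y$. For a jet
$(y(t),v(t))=(\sum y_jt^j,\sum v_jt^j)$ we have $y(t)^{[q]}\equiv y_0^{[q]}$
modulo $t^{m+1}$. So $J_m(X)$ is defined by the minors of $y_0^{[q]}$ and the
equations $y_0^{[q]}v_j=0$ for $0\le j\le m$. That is,
$J_m(X)\cong V_{m+1}'\times\bbA^{2bm}$, which is irreducible and Gorenstein.
\end{proof}

\section{The Descent Theorem}

Every example above is either generically nonreduced or has a component of
$J_m(X)$ lying over a point where $X$ is not a local complete intersection. We
finish by showing that some such feature is unavoidable. The characteristic is
now arbitrary.

\begin{tm}\label{Thm: Descent}
Let $X$ be generically reduced. Suppose that every irreducible component of
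$J_m(X)$ contains a jet based at a point where $X$ is a local complete
intersection. If $J_m(X)$ is Cohen--Macaulay (respectively Gorenstein), then so
is $J_l(X)$ for all $0\le l<m$.
\end{tm}

\begin{proof}
We deform $J_m(X)$ to a product of lower jet schemes. The hypotheses pass to
open subsets of $X$, so we may assume that $X$ is closed in $\bbA^N$. Put
$h=t^{l+1}(t-s)^{m-l}$. Let $\mathcal J\subset\Spec P[s]$ be defined by the
condition that $x(t)$ satisfy the equations of $X$ modulo $h$. The fiber of
$\mathcal J$ over $s=0$ is $J_m(X)$. By the Chinese remainder theorem,
\begin{equation}\label{Eqn: Product}
\mathcal J|_{s\ne0}\cong\bbG_m\times J_l(X)\times J_{m-l-1}(X).
\end{equation}

Let $\gamma$ be a generic point of $J_m(X)$. We first check that $s$ is a
nonzerodivisor in $\calO_{\mathcal J,\gamma}$. By hypothesis, the base point of
$\gamma$ has a connected open neighborhood $V\subset X$ that is cut out of an
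open subset of $\bbA^N$ by a regular sequence, of length $c$ say. Rescaling $t$
joins every jet to a constant jet, so $J_m(V)$ is connected. Being
Cohen--Macaulay, it is equidimensional. The smooth locus of $V$ is nonempty, so
the dimension of $J_m(V)$ is $(m+1)(N-c)$. Near $\gamma$, the scheme
$\mathcal J$ is defined by $(m+1)c$ equations. Together with $s$ they define
$J_m(V)$, which has codimension $(m+1)c+1$ in $\Spec P[s]$. So these equations
and $s$ form a regular sequence, as required.

Let $\mathcal T\subset\calO_{\mathcal J}$ be the ideal of elements killed by a
power of $s$. Since $s$ is a nonzerodivisor on $\calO_{\mathcal J}/\mathcal T$,
the map $\mathcal T/s\mathcal T\to\calO_{J_m(X)}$ is injective. Its source
vanishes at the generic points of $J_m(X)$, and $J_m(X)$ has no embedded
points. So $\mathcal T/s\mathcal T=0$, and by Nakayama's lemma $\mathcal T$
vanishes at every point of $J_m(X)$. Thus $s$ is a nonzerodivisor along
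$J_m(X)$. It follows that $\mathcal J$ is Cohen--Macaulay (respectively
Gorenstein) on an open neighborhood of $J_m(X)$.

Let $x\in X$ be a closed point. The constant maps with value $x$ form a line in
$\mathcal J$, parameterized by $s$, that meets $J_m(X)$. A general point of
this line lies in the neighborhood just found. By \eqref{Eqn: Product} and flat
descent, $J_l(X)$ is Cohen--Macaulay (respectively Gorenstein) at the constant
jet at $x$. The locus in $J_l(X)$ where the property fails is closed and stable
under rescaling $t$. If it were nonempty it would contain a constant jet, so it
is empty.
\end{proof}

\begin{rmk}
The hypothesis on components holds whenever $J_m(X)$ is normal, because $X$ is
then reduced and each connected component of $J_m(X)$ is irreducible. So a
normal Cohen--Macaulay or Gorenstein jet scheme always has a Cohen--Macaulay or
Gorenstein base. Theorem~\ref{Thm: Normal} shows that the hypothesis on
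components cannot be dropped, even for normal $X$.
Theorem~\ref{Thm: Gorenstein} shows that generic reducedness cannot be dropped,
even for irreducible $J_m(X)$.
\end{rmk}

\end{document}
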